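\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{On the Classical Simulation of Symmetric Functions\\
with Small Bias: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Podder, Yao and Ye \cite{PYY23} proved that whenever $T$ quantum queries
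compute a total symmetric Boolean function with bias $\beta$, $O(T^2)$
classical queries achieve bias $\Omega(\delta\beta^2)$ on a $1-\delta$
fraction of the inputs. We give a short, elementary proof of a stronger
statement.
\begin{enumerate}
\item For every $m>8T^2$, a nonadaptive randomized algorithm with $m$ queries
achieves bias $(1-8T^2/m)\beta$ on every input, and the function may be
partial. The proof consists of Bernstein's inequality, the variance of a
binomial distribution and a dimension count.
\item The argument needs only a bounded polynomial of low degree. It therefore
also gives $R_\epsilon(f)\le 24\,\adeg_\epsilon(f)^2$ for every symmetric
Boolean function $f$ and every $\epsilon\in[1/6,1/2)$.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}

Large quantum speedups in the query model require structured problems, and
symmetric functions have very little structure. With bounded error, their
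randomized and quantum query complexities are polynomially related, as Watrous
had conjectured \cite{AA14,Cha19}. For symmetric functions of bits the relation
is quadratic \cite{AA14}.

These results lose their force when the success probability is $1/2+\beta$ for
a tiny \emph{bias} $\beta$. Amplifying the quantum algorithm first makes the
classical cost grow with $1/\beta$, and so does approximating its acceptance
probability to within $\beta$. Podder, Yao and Ye \cite{PYY23} asked what can
be achieved with a number of queries that does not depend on $\beta$. Their
main general result is the following.

\begin{theorem}[{\cite[Section 5]{PYY23}}]\label{th:pyy}
Let $f:\B^n\to\B$ be symmetric, let $\beta>0$ and let $0<\delta<1$. Suppose
that some $T$-query quantum algorithm computes $f$ with bias $\beta$. Then some
randomized algorithm with $O(T^2)$ queries has bias $\Omega(\delta\beta^2)$ on
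at least a $1-\delta$ fraction of the inputs.
\end{theorem}

\subsection{Our Motivation and Contribution}

We know of two proofs of Theorem~\ref{th:pyy}. The original one expands an
estimator in Kravchuk polynomials, bounds its second moment through the Fourier
growth theorem of \cite{IRR21}, truncates it, and controls the truncation error
by a dyadic tail estimate. The second is due to Huang, Li, Ye and Zheng
\cite{HLYZ26}, who obtain bias $\Omega(\beta)$ on all inputs and over any
alphabet. It uses the soundness theorem for compressed permutation oracles
\cite{CM26}, a norm computation for sampled databases, and a recursive
construction of residual quantum algorithms.

Our purpose is to show that Theorem~\ref{th:pyy} needs none of these tools.
Below, $\delta_C(f,T)$ and $\delta_Q(f,T)$ are the best worst-case biases of
randomized and quantum algorithms with $T$ queries, and $\adeg_\epsilon$ is the
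approximate degree (see Section~\ref{sec:pre}).

\begin{restatable}{theorem}{mainthm}\label{th:main}
Let $f$ be a (possibly partial) symmetric Boolean function, let
$0<\beta\le1/2$, and let $d\ge1$ be an integer with
$\adeg_{1/2-\beta}(f)\le d$. For every integer $m>2d^2$, there is a nonadaptive
randomized algorithm with at most $m$ queries that has bias at least
$(1-2d^2/m)\beta$ on every input in the domain of $f$. In particular, for all
integers $T\ge1$ and $m>8T^2$,
\[
\delta_C(f,m)\ \ge\ \Big(1-\frac{8T^2}{m}\Big)\,\delta_Q(f,T).
\]
\end{restatable}

Taking $m=16T^2$ gives bias $\beta/2\ge\delta\beta^2$ on all inputs, which
proves Theorem~\ref{th:pyy}. (The case $T=0$ is trivial.) Other choices of $m$
give two corollaries.

\begin{restatable}{corollary}{coradd}\label{cor:add}
Let $f$ be a (possibly partial) symmetric Boolean function that a quantum
algorithm computes with $T\ge1$ queries and bias $\beta$. For every
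$\epsilon\in(0,\beta)$, $\lceil 8\beta T^2/\epsilon\rceil$ classical queries
achieve bias $\beta-\epsilon$ on every input in the domain.
\end{restatable}

\begin{restatable}{corollary}{corsame}\label{cor:same}
For every (possibly partial) symmetric Boolean function $f$ and every
$\epsilon\in[1/6,1/2)$,
\[
Q_\epsilon(f)\ \le\ R_\epsilon(f)\ \le\ 24\,\adeg_\epsilon(f)^2\ \le\
96\,Q_\epsilon(f)^2 .
\]
\end{restatable}

\begin{remark}
Corollary~\ref{cor:add} strengthens the corollary in \cite[Section 5]{PYY23},
which spends $O(T^2/(\epsilon^2\delta^2))$ queries and covers a $1-\delta$
fraction of the inputs. Corollary~\ref{cor:same} extends to all symmetric
functions the small-bias simulations that \cite[Sections 3 and 4]{PYY23} gives
for two special families, up to constant factors in the number of queries. It
also removes the assumption that $f$ is invariant under $|x|\mapsto n-|x|$ from
the bound $Q_\epsilon(f)=O(\adeg_\epsilon(f)^2)$ for errors near $1/2$ in
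\cite[Section 6.1]{PYY23}.
\end{remark}

\subsection{Proof Techniques}

The algorithm reads $m$ random bits, counts the number $t$ of ones, and outputs
a sign with mean $q(t/m)$, for a polynomial $q$ of degree at most $d$. Its
expected output $Lq$ is a symmetric function of degree at most $d$, and depends
linearly on $q$. We need $Lq$ to be a prescribed function while $q$ stays
bounded. We obtain this without computing $q$, in two steps.
\begin{enumerate}
\item \emph{Sampling cannot shrink $q$ by much.} Let $|q|$ be maximal at $a$,
and draw the input bits independently with mean $a$. Then $t/m$ is close to
$a$, and a polynomial of low degree is flat near its maximum. This gives
$\norm{Lq}\ge(1-2d^2/m)\norm{q}$.
\item \emph{Counting dimensions.} The inequality makes $L$ injective, hence
onto, and the same inequality bounds its inverse.
\end{enumerate}
The simulation reproduces an exact multiple of the prescribed function, so the
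size of $\beta$ plays no role.

\subsection{Related Work}

The closest works are \cite{PYY23} and \cite{HLYZ26}. The form of our
algorithm, an unbiased estimator evaluated on a random set of coordinates,
comes from \cite{PYY23}; see Remark~\ref{rem:trunc}. That $O(T^2)$ queries
retain a constant fraction of the bias on every input was shown in
\cite{HLYZ26}, together with $R_\epsilon(f)=O(Q_\epsilon(f)^2)$ for
$\epsilon\in[1/6,1/2)$ by three repetitions. Their result holds over arbitrary
alphabets, while ours is for bits only. What we add is the short proof, the
explicit factor $1-2d^2/m$, and the replacement of a quantum algorithm by an
arbitrary bounded polynomial. The recent proof of the Aaronson--Ambainis
conjecture \cite{Tur26} gives an additive approximation on most inputs without
any symmetry, at a cost that depends on the accuracy.

The analytic ingredients are classical. The map sending $q$ to
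$a\mapsto\E_{t\sim B(m,a)}\,q(t/m)$ is the Bernstein operator. The cosine
substitution and the concavity bound in Lemma~\ref{lem:peak} are standard in
its study \cite{DT87,DL93}. Inverting this operator to remove bias underlies
the iterated bootstrap \cite{JH20}, and the residual expansion of
\cite{HLYZ26} is a geometric series with the same purpose. Here the dimension
count takes the place of such a series. The threshold $m\approx d^2$ also
appears in bounds on the Bernstein coefficients of Chebyshev polynomials
\cite{VKVK19} and in the bounded indistinguishability of symmetric
distributions \cite{BMTW19}. Averaging over permutations goes back to Minsky
and Papert \cite{MP69}.

\subsection{Organization}

Section~\ref{sec:pre} fixes notation and records two standard facts.
Section~\ref{sec:main} contains the whole proof of Theorem~\ref{th:main}.
Section~\ref{sec:cor} derives the corollaries, and Section~\ref{sec:conclusion}
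concludes.

\section{Preliminary}\label{sec:pre}

For $x\in\B^n$ and $S\subseteq[n]=\{1,\dots,n\}$, put $|x|=\sum_i x_i$ and
$|x_S|=\sum_{i\in S}x_i$. A function on $D\subseteq\B^n$ is \emph{symmetric} if
permuting the coordinates preserves both $D$ and the values of the function. It
is \emph{total} if $D=\B^n$. The binomial distribution with $m$ trials and
success probability $a$ is denoted by $B(m,a)$. We write $\norm{\cdot}$ for the
maximum absolute value, taken over $\B^n$ for a function on the cube, over
$[0,1]$ for a univariate polynomial, and over $\mathbb{R}$ for a trigonometric
polynomial.

\subsection{Query Models and Complexity Measures}

We work in the usual query models, where computation between queries and coins
of any bias are free. An algorithm has \emph{bias} $\beta$ on $x$ if it outputs
$f(x)$ with probability at least $1/2+\beta$. It \emph{computes $f$ with bias
$\beta$} if this holds for every $x$ in the domain. The least numbers of
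randomized and quantum queries that compute $f$ with bias $1/2-\epsilon$ are
$R_\epsilon(f)$ and $Q_\epsilon(f)$.

Each real function on $\B^n$ is given by a unique multilinear polynomial, whose
degree is the \emph{degree} of the function.

\begin{definition}[Approximate degree]
For $f:D\to\B$, $\adeg_\epsilon(f)$ is the least degree of a function
$p:\B^n\to[0,1]$ such that $|p(x)-f(x)|\le\epsilon$ for all $x\in D$.
\end{definition}

\begin{Fact}[\cite{BBC01}]\label{fact:poly}
The acceptance probability of a $T$-query quantum algorithm, as a function on
$\B^n$, has degree at most $2T$. Hence $\adeg_\epsilon(f)\le2Q_\epsilon(f)$.
\end{Fact}

\subsection{Bernstein's Inequality}

\begin{Fact}[Bernstein; see {\cite[Chapter 4]{DL93}}]\label{fact:bern}
A real trigonometric polynomial $F$ of degree at most $d$ satisfies
$\norm{F'}\le d\,\norm{F}$.
\end{Fact}

For completeness we recall the textbook proof by counting zeros.

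\begin{proof}
Let $d\ge1$ and suppose that $K=\norm{F'}/d>\norm{F}$. After a shift and a
change of sign, $F'(0)=dK$, and so $F''(0)=0$. The function
$G(\theta)=K\sin d\theta-F(\theta)$ alternates in sign at the $2d$ extrema of
$\sin d\theta$ on the circle. Thus $G$ has at least $2d$ distinct zeros there,
and by Rolle's theorem so does $G'$. Since $G'(0)=G''(0)=0$, the function $G'$
has at least $2d+1$ zeros counted with multiplicity. This is impossible for a
nonzero trigonometric polynomial of degree at most $d$.
\end{proof}

\section{The Simulation of Symmetric Boolean Functions at Any Bias}
\label{sec:main}

We prove two lemmas, one for each step of the outline, and then the theorem.

\begin{lemma}\label{lem:peak}
Let $q$ be a real polynomial of degree at most $d$, and let $a\in[0,1]$ satisfy
$q(a)=\norm{q}$. Then for every integer $m\ge1$,
\[
\E_{t\sim B(m,a)}\,q(t/m)\ \ge\ \Big(1-\frac{2d^2}{m}\Big)\norm{q}.
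\]
\end{lemma}

\begin{proof}
If $a\in\B$, then $t/m=a$ with certainty and the claim holds. Let $0<a<1$, and
put
\[
F(\theta)=q\Big(\frac{1-\cos\theta}{2}\Big),\qquad
\theta_b=\arccos(1-2b)\quad(0\le b\le1).
\]
Then $F$ is a trigonometric polynomial of degree at most $d$, with
$F(\theta_b)=q(b)$ and $\norm{F}=\norm{q}$. It is maximal at $\theta_a$, so
$F'(\theta_a)=0$. Applying Fact~\ref{fact:bern} twice gives
$\norm{F''}\le d^2\norm{q}$. By Taylor's theorem,
\begin{equation}\label{eq:taylor}
q(b)\ \ge\ \Big(1-\frac{d^2}{2}(\theta_b-\theta_a)^2\Big)\norm{q}.
\end{equation}
At the point $s=(1-u)a+ub$, where $0\le u\le 1$, concavity gives
$s(1-s)\ge(1-u)\,a(1-a)$. Therefore
\begin{equation}\label{eq:angle}
|\theta_b-\theta_a|
=\left|\int_a^b\frac{ds}{\sqrt{s(1-s)}}\right|
\le\frac{|b-a|}{\sqrt{a(1-a)}}\int_0^1\frac{du}{\sqrt{1-u}}
=\frac{2\,|b-a|}{\sqrt{a(1-a)}}.
\end{equation}
Now take $b=t/m$. Since $\E(b-a)^2=a(1-a)/m$, inequality \eqref{eq:angle} gives
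$\E(\theta_b-\theta_a)^2\le4/m$. Taking expectations in \eqref{eq:taylor}
finishes the proof.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $g:\B^n\to[-1,1]$ be symmetric of degree at most $d$. Let $2d^2<m\le n$ and
$\lambda=1-2d^2/m$. There is a real polynomial $q$ with $\norm{q}\le1$ such
that
\[
\E_S\,q(|x_S|/m)=\lambda\,g(x)\qquad\text{for all }x\in\B^n,
\]
where $S$ is a uniformly random $m$-element subset of $[n]$.
\end{lemma}

\begin{proof}
Let $P$ be the space of real univariate polynomials of degree at most $d$, and
let $V$ be the space of symmetric real functions on $\B^n$ of degree at most
$d$. The elementary symmetric polynomials of degrees $0,\dots,d$ span $V$, so
$\dim V\le d+1=\dim P$. For $q\in P$, define
\[
(Lq)(x)=\E_S\,q(|x_S|/m).
\]
Each term of this average has degree at most $d$ in $x$, and the average is
symmetric. Thus $L$ is a linear map from $P$ to $V$. We claim that
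\begin{equation}\label{eq:lower}
\norm{Lq}\ \ge\ \lambda\norm{q}\qquad\text{for all }q\in P.
\end{equation}
Replacing $q$ by $-q$ if necessary, choose $a\in[0,1]$ with $q(a)=\norm{q}$.
Let the bits of $x$ be independent, each equal to $1$ with probability $a$. For
every fixed $S$ we have $|x_S|\sim B(m,a)$, so Lemma~\ref{lem:peak} gives
\[
\norm{Lq}\ \ge\ \E_x\,(Lq)(x)\ =\ \E_{t\sim B(m,a)}\,q(t/m)\ \ge\
\lambda\norm{q}.
\]

As $\lambda>0$, inequality \eqref{eq:lower} shows that $L$ is injective. Since
$\dim V\le\dim P$, it is onto. Choose $q$ with $Lq=\lambda g$. Then
\eqref{eq:lower} gives $\norm{q}\le\norm{g}\le1$.
\end{proof}

We can now prove the theorem, which we first recall.

\mainthm*

\begin{proof}
Let $D\subseteq\B^n$ be the domain of $f$. If $m\ge n$, read the whole input.
Otherwise, take $p:\B^n\to[0,1]$ of degree at most $d$ with
$|p(x)-f(x)|\le1/2-\beta$ on $D$. Let $g$ be the average of $2p-1$ over all
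permutations of the coordinates. Then $g:\B^n\to[-1,1]$ is symmetric of degree
at most $d$. Because $f$ is symmetric,
\[
(2f(x)-1)\,g(x)\ \ge\ 2\beta\qquad\text{for all }x\in D.
\]
Take $q$ and $\lambda$ from Lemma~\ref{lem:onto}, and run
Algorithm~\ref{alg:sim}. It is well defined because $\norm{q}\le1$.

\begin{algorithm}[ht]
\caption{A nonadaptive $m$-query randomized algorithm for $f$.}
\label{alg:sim}
Read $x$ on a uniformly random set $S$ of $m$ coordinates, and set $t=|x_S|$\;
Output $1$ with probability $\big(1+q(t/m)\big)/2$, and $0$ otherwise\;
\end{algorithm}

By Lemma~\ref{lem:onto}, the output is $1$ with probability exactly
$(1+\lambda g(x))/2$. On $x\in D$ it therefore equals $f(x)$ with probability
\[
\frac12+\frac{\lambda}{2}\,(2f(x)-1)\,g(x)\ \ge\ \frac12+\lambda\beta .
\]
Finally, if a $T$-query quantum algorithm computes $f$ with bias $\beta>0$,
then Fact~\ref{fact:poly} allows us to take $d=2T$. This gives the bound on
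$\delta_C(f,m)$, which is trivial when $\delta_Q(f,T)=0$.
\end{proof}

\begin{remark}\label{rem:trunc}
The estimator $A_t$ of \cite[Section 5]{PYY23} is a polynomial in $t$ of degree
at most $d$ whose expectation over the sample is $g(x)$, up to the sign
convention. Since $L$ is injective, $A_t=q(t/m)/\lambda$. Thus $|A_t|\le2$ for
every $t$ once $m\ge4d^2$. At this sample size the truncation of $A_t$, which
causes both the exceptional inputs and the loss from $\beta$ to
$\delta\beta^2$, can be omitted.
\end{remark}

\section{The Consequences for Additive Loss and Equal Error}\label{sec:cor}

\coradd*

\begin{proof}
Let $m=\lceil8\beta T^2/\epsilon\rceil$, which exceeds $8T^2$ because
$\epsilon<\beta$. Theorem~\ref{th:main} gives bias at least
$(1-8T^2/m)\beta\ge\beta-\epsilon$.
\end{proof}

\corsame*

\begin{proof}
The first inequality is immediate, and the last is Fact~\ref{fact:poly}. For
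the middle one, let $d=\adeg_\epsilon(f)$ and $\beta=1/2-\epsilon\le1/3$. If
$d=0$, then $f$ is constant and needs no queries. Otherwise,
Theorem~\ref{th:main} with $m=8d^2$ gives bias $b=3\beta/4$. The majority of
three independent runs uses at most $24d^2$ queries and has bias at least
\[
\frac32b-2b^3=\Big(\frac98-\frac{27}{32}\beta^2\Big)\beta\ \ge\
\frac{33}{32}\beta\ \ge\ \beta.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Sampling $O(d^2)$ coordinates is an invertible operation on symmetric functions
of degree $d$, and its inverse is bounded in the maximum norm. This one fact
yields the simulation theorem of \cite{PYY23} on all inputs, for partial
functions, and with an arbitrarily small relative loss of bias. The quadratic
number of queries cannot be reduced, as Grover's speedup for OR shows. Our
argument says nothing about the fine-grained Watrous conjecture of
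\cite{PYY23}, which allows only $O(T)$ classical queries. It would be
interesting to find an equally short proof of the result of \cite{HLYZ26} for
large alphabets.

\end{document}
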